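# Class numbers of complex cubic orders and fields: power-saving error terms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $O$ be an order in a complex cubic field $K\subset\mathbb R$, with regulator $R(O)$. Write $O_M$ for the multiplier ring of a full lattice $M\subset K$. Let $h(O)$ be the number of classes, modulo $K^\times$, of lattices with $O_M=O$. Put
$$\pi(X)=\sum_{e^{3R(O)}\le X}h(O),$$
where $O$ runs over the orders of all complex cubic fields. By the Latimer–MacDuffee correspondence, $\pi(X)$ counts the primitive conjugacy classes of $\mathrm{SL}_3(\mathbb Z)$ with two non-real eigenvalues and a real eigenvalue in $(1,X^{1/3}]$.

**Previous results.** Extending Sarnak's theorem on real quadratic orders [Sa], Deitmar and Hoffmann [DH] proved
$$\pi(X)\sim X/\log X .$$
Their proof is Tauberian, and to my knowledge no error term has been obtained since. Deitmar [D] states an error $O(X^{3/4}/\log X)$ for a different, weighted sum. That sum belongs to a cocompact lattice and imposes local conditions at two or more primes, so it does not cover $\pi(X)$. Later papers treat totally real cubic orders [DGS] and quartic orders with local conditions [DP].

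**Theorem 1.** *For every $\varepsilon>0$,*
$$\pi(X)=\operatorname{li}(X)+O_\varepsilon\big(X^{77/94+\varepsilon}\big).$$
*No exponent below $2/3$ is admissible. In fact*
$$\limsup_{X\to\infty}\frac{|\pi(X)-\operatorname{li}(X)|}{X^{2/3}/\log X}\ge\frac32 .$$

Our trace formula estimate alone gives the exponent $5/6$, the analogue of the classical $3/4$ for surfaces. An arithmetic argument lowers it to $77/94=0.819\ldots$

We also treat three other class numbers:

- $h^{\max}(O)$ is the class number of $K$ if $O$ is maximal, and $0$ otherwise;
- $h^{\rm Pic}(O)=\#\operatorname{Pic}(O)$;
- $h^{\rm all}(O)=\sum_{O'\supseteq O}h(O')$ counts the classes of all $O$-stable lattices.

**Theorem 2.** *There are $\delta>0$ and constants $0<c^{\max}<c^{\rm Pic}\le1<c^{\rm all}$, given by the Euler products (16), such that in each case*
$$\sum_{e^{3R(O)}\le X}h^*(O)=c^*\operatorname{li}(X)+O(X^{1-\delta}).$$
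*In particular, summing over complex cubic fields, $\sum_{R_K\le x}h_K\sim c^{\max}e^{3x}/(3x)$.*

The statement for fields appears to be new even without an error term. Its quadratic analogue is due to Raulf [R]. The definition of the class number in [DH] is worded as $h^{\rm all}$, but the conjugacy classes counted there give $h$. Theorem 2 supplies the correct constant for the literal wording.

**Credit for the methods.** Twisting by a virtual character and the choice of $\mathrm{SO}(3)$-types in §3 come from [DH]. Combining a smoothed spectral estimate with an arithmetic short-interval estimate follows Soundararajan–Young [SY], who build on Bykovskii. Poisson summation over the coefficients of cubics also appears in [DE], following Altuğ. The large sieve in §4 follows Duke–Kowalski [DK], with a positivity argument as in [TZ].

Throughout, $\varepsilon>0$ is arbitrarily small and may change between occurrences, and $e(x)=e^{2\pi ix}$.

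## 2. Polynomials and ideals

For $a,b\in\mathbb Z$ put
$$f=f_{a,b}=t^3-at^2+bt-1,\qquad \Delta=\operatorname{disc}f=a^2b^2-4a^3-4b^3+18ab-27 .$$
For irreducible $f$, let $\alpha$ be a root, $K=\mathbb Q(\alpha)$ and $q=[O_K:\mathbb Z[\alpha]]$, so that $\Delta=q^2d_K$. We add a subscript $f$ when needed.

Let $\mathcal F$ be the set of irreducible $f$ with $\Delta<0$. For $f\in\mathcal F$ write the roots as $\alpha=e^u$ and $e^{-u/2\pm i\theta}$. Then
$$a=e^u+2e^{-u/2}\cos\theta,\quad b=e^{-u}+2e^{u/2}\cos\theta,\quad |\Delta|^{1/2}=2|\sin\theta|\,D,\tag{1}$$
where $D=2\cosh(3u/2)-2\cos\theta$. So $O(T^{3/2})$ members of $\mathcal F$ have $|u|\le\log T$, and these satisfy $|\Delta|\ll T^3$. In particular regulators are bounded below, and each field accounts for $O(\log T)$ of these polynomials.

Define
$$H(f)=\sum_{O\ni\alpha}h(O)R(O),\qquad \Psi(T)=\sum_{f\in\mathcal F,\ 1<\alpha\le T}H(f).$$

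We use the following fact several times.

$(*)$ If $P\in\mathbb Z_p[t]$ is a cubic with leading coefficient $1$ or $-4$, the solutions of $p^j\mid P(x)$ lie in $O(1)$ classes modulo $p^{\lceil j/3\rceil}$.

Indeed, $x$ must be within $p$-adic distance $p^{-j/3}$ of a root, up to a constant factor when $p=2$.

Identify $\mathbb Z[t]/(f)$ with the polynomials of degree at most $2$. For $m,n\ge1$ consider the lattices
$$I=\langle mn,\ m(t-r),\ g\rangle_{\mathbb Z},\qquad g=t^2+g_1t+g_0,$$
with $0\le r<n$, $0\le g_1<m$, $0\le g_0<mn$ and $n\mid g(r)$. They have index $m^2n$, and there are $m^2$ of them for each $r$. Let $C_f(m,n)$ count those with $tg-f\in I$.

**Lemma 3.**

(a) *For irreducible $f$, the nonzero ideals $\mathfrak b$ of $\mathbb Z[\alpha]$ satisfy*
$$Z_f(s):=\sum_{\mathfrak b}[\mathbb Z[\alpha]:\mathfrak b]^{-s}=\zeta(3s)\sum_{m,n}C_f(m,n)(m^2n)^{-s}.$$

(b) *Uniformly in $f$, $C_f(m,n)\ll(m^2n)^{7/9+\varepsilon}$.*

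(c) *Fix $I$. If $\{(a,b):tg-f_{a,b}\in I\}$ is nonempty, then $(r,n)=1$ and this set is a coset of $\mathbb Z(m,mr)+\mathbb Z(0,mn)$.*

*Proof.* (a) An ideal has a basis $p_0,p_1,p_2$ with $p_j$ of degree $j$ and leading coefficient $A_j>0$. Expressing $tp_0$ in this basis gives $A_0=nA_1$ and $p_1=A_1(t-r)$. Expressing $tp_1$ gives $A_1=mA_2$ and $p_2=A_2g$ with $n\mid g(r)$. So the ideal is $A_2I$ for a unique $I$ as above. Conversely, every $I$ contains $t\cdot mn$ and $t\cdot m(t-r)$. Hence $A_2I$ is an ideal exactly when $tg-f\in I$.

(b) If $tg-f\in I$, then $n\mid f(r)$, and $f\equiv(t-r')g\pmod m$ for a root $r'$ of $f$ modulo $m$. The pair $(r,r')$ determines $g_1$, and it determines $g_0$ modulo $\operatorname{lcm}(m,n)$. By $(*)$, $C_f(m,n)\ll(mn)^{2/3+\varepsilon}(m,n)$. Now use $(m,n)\le m^{8/9}n^{1/9}$.

(c) Take one $f$ in the set. Since $f(0)=-1$, we have $(r,n)=1$, and $t$ is invertible modulo $I$. So $f-a't^2+b't$ is in the set exactly when $a't-b'\in I$. ∎

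Write
$$L_f(s)=\frac{Z_f(s)}{\zeta(s)}=\sum_n\frac{\lambda_f(n)}{n^s},\qquad L_K(s)=\frac{\zeta_K(s)}{\zeta(s)}=\sum_n\frac{\lambda_K(n)}{n^s}.$$
Let $\ell_p$ be the number of $\alpha$-stable lattices $M\subset K\otimes\mathbb Q_p$ with $O_{K,p}M=O_{K,p}$. Since $\mathbb Z[\alpha]$ is Gorenstein, Yun's theorem [Y, Theorem 2.5] gives $L_f(s)=L_K(s)\prod_pP_p(p^{-s})$. Here $P_p\in1+t\mathbb Z[t]$ has degree $2v_p(q)$, and $P_p(1/p)=|q|_p\,\ell_p$. Together with Lemma 3(b), this yields
$$L_f(s)=L_K(s)\sum_{v\mid q^2}\frac{c_f(v)}{v^s},\qquad c_f(v)\ll v^{7/9+\varepsilon},\qquad |q|_p\,\ell_p\ll1.\tag{2}$$

Now let $f\in\mathcal F$. The lattice classes lying over the class of an $O_K$-ideal $\mathfrak b$ correspond to the $O_K^\times$-orbits on $\{M:O_KM=\mathfrak b\}$. The orbit of $M$ has $R(O_M)/R_K$ elements. By the class number formula,
$$H(f)=h_KR_K\prod_p\ell_p=\frac{|\Delta|^{1/2}}{2\pi}L_f(1)\ll|\Delta|^{1/2+\varepsilon}.\tag{3}$$
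In particular, $\sum_{|u_f|\le\log T}H(f)\ll T^{3+\varepsilon}$.

## 3. A smoothed estimate

**Proposition 4.** *Let $T$ be large and $1\le U\le T$. Let $W$ be smooth and supported in $|u-\log T|\le1$, with $\|W^{(j)}\|_1\ll_jU^{j-1}$ for $j\ge1$. Then*
$$\sum_{f\in\mathcal F}H(f)W(u_f)=\int W(u)e^{3u}\,du+O\big(T^{9/4+\varepsilon}+T^{3/2+\varepsilon}U^2\big).$$

### 3.1 Test functions

Let $G=\mathrm{SL}_3(\mathbb R)$, $\Gamma=\mathrm{SL}_3(\mathbb Z)$ and $\mathbf K=\mathrm{SO}(3)$. Let $\tau_l$ be the $\mathbf K$-type of dimension $2l+1$, with isotypic projector $E_l$. Infinitesimal characters are vectors $\nu\in\mathbb C^3$ with sum zero, up to permutation.

Let $I(\sigma,\nu)$ be the normalized principal series, realized in $L^2(\mathbf K)$, where $\sigma$ is a character of the diagonal subgroup of $\mathbf K$. For $k\ge2$, let $\pi_{k,s}$ be induced from the $(2,1)$ parabolic, using the weight $k$ discrete series of $\mathrm{SL}_2^\pm(\mathbb R)$ and the character $\operatorname{diag}(e^{-u/2},e^{-u/2},e^u)\mapsto e^{su}$. Its infinitesimal character is
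$$\nu_{k,s}=\left(\tfrac{k-1}2-\tfrac s3,\ -\tfrac{k-1}2-\tfrac s3,\ \tfrac{2s}3\right).$$
We use the standard character and Plancherel formulas [K, Ch. X, XIII]. The Plancherel density is $O\big(\prod_{i<j}(1+|\nu_i-\nu_j|)\big)$.

Write $\hat w(s)=\int w(u)e^{su}du$. Fix an even smooth $\kappa\ge0$ supported in $[-1,1]$, with $\hat\kappa(1)=1$. For $w\in C_c^\infty(\mathbb R)$ put
$$\Phi(\nu)=\sum_{\rm cyclic}\hat w(\tfrac32\nu_3)\,\hat\kappa(\nu_1-\nu_2).$$
This is a Weyl-invariant Paley–Wiener function. We claim that there is $\varphi_l\in C_c^\infty(G)$, of type $\tau_l$ on both sides and with support bounded in terms of that of $w$, such that
$$\pi(\varphi_l)=\Phi(\nu_\pi)E_l\tag{4}$$
for all irreducible admissible $\pi$ and all principal series.

Arthur's multiplier theorem [A, Theorem III.4.2] says that multiplication by $\Phi(\nu_\pi)$ preserves the Fourier transforms of $\mathbf K$-finite functions in $C_c^\infty(G)$, and enlarges supports by a controlled amount. Apply it to the $\tau_l$-component of a $\mathbf K$-conjugation-invariant approximate identity $\delta_n$. The resulting functions have uniformly bounded supports and transforms $\Phi(\nu_\pi)E_l\pi(\delta_n)$. By Plancherel and dominated convergence, they converge in $L^2$ after applying any power of the Laplacian of $G$. So they converge in $C_c^\infty(G)$, which proves (4) for irreducible $\pi$. Reducible principal series follow by continuity in $\nu$.

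### 3.2 Counting cusp forms

**Lemma 5.** *Fix $k\ge2$. For $V\ge2$, the representations $\pi_{k,it}$ with $-V\le t\le V$ have total multiplicity $O(V^3\log^2V)$ in $L^2_{\rm cusp}(\Gamma\backslash G)$.*

*Proof.* Take $w(u)=V\kappa(Vu)$. Then $\varphi_k$ is supported in a compact set independent of $V$. The function $\Phi$ decays rapidly away from the walls $\nu_i=\nu_j$, and on the scale $V$ along them. So Plancherel gives $\|\varphi_k\|_2^2\ll V^3$. Moreover, for a suitable constant $t_0$,
$$|\Phi(\nu_{k,it})|=\big|\hat\kappa(it/V)\hat\kappa(k-1)+O((1+|t|)^{-1})\big|\gg1\qquad(t_0\le|t|\le V).$$
Only finitely many cuspidal representations have $|t|<t_0$. In the others choose orthonormal vectors $\phi$ of type $\tau_k$, one from each copy.

Use a Siegel set $x=n\operatorname{diag}(a_1,a_2,a_3)\mathbf k$ with $y_i=a_i/a_{i+1}\ge1/2$. Its measure is $(y_1y_2)^{-3}dn\,dy\,d\mathbf k$. If $\gamma\in\Gamma$ and $x^{-1}\gamma x$ is bounded, then $\gamma_{ij}\ll a_i/a_j$. Hence the kernel $\sum_\gamma\varphi_k(x^{-1}\gamma x')$ has $O((y_1y_2)^2)$ nonzero terms. Bessel's inequality, Cauchy–Schwarz and unfolding give
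$$\sum_\phi|\phi(x)|^2\ll(y_1y_2)^2V^3.\tag{5}$$

Where $y_i>Y$, the orbits of the unipotent radical of the $i$-th maximal parabolic are flat tori of diameter $O(1/Y)$. The cusp form $\phi$ has mean zero on each of them. By the Poincaré inequality, its mass in this region is $O(Y^{-2}\|\nabla\phi\|_2^2)=O(V^2/Y^2)$. So half the mass of each $\phi$ lies in $y_1,y_2\ll V$. Integrating (5) over that region proves the lemma. ∎

### 3.3 Orbital integrals

Put $\varphi=2\varphi_0+\frac13\varphi_1-\frac15\varphi_2$. The virtual representation $2\tau_0+\tau_1-\tau_2$ restricts to zero on the diagonal subgroup of $\mathbf K$. The lowest $\mathbf K$-type of $\pi_{k,s}$ is $\tau_k$, with multiplicity one. So (4) gives
$$\operatorname{tr}I(\sigma,\nu)(\varphi)=0,\qquad \operatorname{tr}\pi_{k,s}(\varphi)=-\mathbf 1_{k=2}\,\Phi(\nu_{2,s}).\tag{6}$$
By Fourier inversion, the regular split orbital integrals of $\varphi$ vanish.

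The nonsplit Cartan subgroup has coordinates $(u,\theta)$ as in (1). Give it the measure $du\,d\theta/2\pi$, and write $\mathcal O_F(u,\theta)$ for the orbital integrals of a function $F$. The functions $\chi_j(\theta)=\sin((j+1)\theta)/\sin\theta$ form an orthonormal basis for the measure $d\mu=\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. The character of $\pi_{k,s}$ on this torus is $-\chi_{k-2}(\theta)e^{su}/D$.

For $F\in C_c^\infty(G)$ with vanishing split orbital integrals, Weyl's integration formula therefore gives
$$\operatorname{tr}\pi_{k,s}(F)=-\iint D\,\mathcal O_F\,\chi_{k-2}\,e^{su}\,d\mu\,du,\qquad \int_GF=\iint D^2\mathcal O_F\,d\mu\,du.\tag{7}$$
We have $\Phi(\nu_{2,s})=\hat w(s)+\sum_\pm\hat w(\pm\frac34-\frac s2)\hat\kappa(s\pm\frac12)$. Comparing (6) and (7) gives, at regular elements,
$$D\,\mathcal O_\varphi(u,\theta)=w(u)+w_1(u),\qquad w_1(u)=\sum_\pm\int w(y)\,\kappa(u+\tfrac y2)\,e^{\pm(y+u/2)}dy.\tag{8}$$

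For $x\in G$ put $a=\operatorname{tr}x$, $b=\operatorname{tr}x^{-1}$, and define
$$\psi(x)=(a-b)(a+b+2),\qquad F=\psi\varphi .$$
The class function $\psi$ vanishes whenever $x$ has an eigenvalue $\pm1$. It is a linear combination of the characters of the standard representation, its tensor square, and their duals. The weights $\omega$ of these representations, normalized to have sum zero, satisfy $|\omega_i|\le4/3$. On the nonsplit torus,
$$\psi=2\sinh u\,\big(1+2\cosh u-\chi_2(\theta)\big).\tag{9}$$

### 3.4 An operator bound

The next lemma loses no power of $|\nu|$. This is what lets us control the continuous spectrum.

**Lemma 6.** *With $\omega$ running over the weights above,*
$$\|I(\sigma,\nu)(F)\|\ll_\varepsilon\max_\omega\ \sup_{|\nu'-\nu|\le\varepsilon}|\Phi(\nu'+\omega)|.$$

*Proof.* Let $\mathsf V$ be one of the four representations. The operator $I(\sigma,\nu)(\varphi_l\operatorname{tr}\mathsf V)$ is a partial trace of $\Pi_\nu(\varphi_l)$, where
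$$\Pi_\nu=I(\sigma,\nu)\otimes\mathsf V\cong\operatorname{Ind}_B^G(\sigma e^\nu\otimes\mathsf V|_B)$$
and $B$ is the Borel subgroup. In the compact picture this isomorphism is isometric and independent of $\nu$. So it suffices to bound $\Pi_\nu(\varphi_l)$ on the fixed finite-dimensional space $E_l\Pi_\nu$.

Grade this space by the weights of $\mathsf V$. The associated filtration of $\Pi_\nu$ is $G$-stable, and its quotients are sums of principal series with parameters $\nu+\omega$. By (4), $\Pi_\nu(\varphi_l)$ is block triangular with scalar diagonal blocks $\Phi(\nu+\omega)$.

Let $e_{ij}$ be the matrix units and $Y_{ij}=e_{ij}-e_{ji}\in\mathfrak{so}(3)$. The Casimir element is a polynomial in diagonal matrices plus $2\sum_{i<j}(e_{ij}^2-e_{ij}Y_{ij})$. In the compact picture, $e_{ij}$ acts here through $\mathsf V$, and $Y_{ij}$ acts by differentiation on $\mathbf K$. So the Casimir operator has the form
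$$\operatorname{diag}\big(c(\nu+\omega)\big)+\mathsf N,\qquad c(\nu)=\nu_1^2+\nu_2^2+\nu_3^2-2,$$
where $\mathsf N$ is strictly block triangular and independent of $\nu$.

Suppose first that $|c(\nu+\omega)-c(\nu+\omega')|\gg\varepsilon$ for all $\omega\ne\omega'$. Expand the resolvent as a finite series in $\mathsf N$ and integrate around each eigenvalue. This shows that the eigenprojectors have norm $O_\varepsilon(1)$. The operator $\Pi_\nu(\varphi_l)$ commutes with the Casimir operator, so it acts on the eigenspaces by the scalars $\Phi(\nu+\omega)$. Its norm is thus $O_\varepsilon(\max_\omega|\Phi(\nu+\omega)|)$.

For general $\nu$, fix a real unit vector $\xi$ of sum zero that is orthogonal to no difference $\omega-\omega'$. Along the line $\nu+z\xi$, the eigenvalue differences are affine in $z$ with fixed nonzero slopes. So they are all $\gg\varepsilon$ on some circle $|z|=\varepsilon'\le\varepsilon$. Apply the maximum principle to the entire function $z\mapsto\Pi_{\nu+z\xi}(\varphi_l)$. ∎

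### 3.5 Proof of Proposition 4

Take $w(u)=e^{-u/2}W(u)$ and put $\mathfrak m(t)=(1+t)^{-1}(1+t/U)^{-10}$. For bounded $\Re\nu$, integration by parts gives
$$\Phi(\nu)\ll T^{-\frac12+\frac32\max_i\Re\nu_i}\,\mathfrak m(|\nu|).\tag{10}$$
Apply Arthur's trace formula to $F$ tensored with the unit of the spherical Hecke algebra at the finite places.

**Geometric side.** Since $F$ vanishes on all elements with an eigenvalue $\pm1$, the simple trace formula [DH, §1] applies. It says that the geometric side is $\sum\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)\,\mathcal O_F(\gamma)$, over the conjugacy classes of $\Gamma$ with irreducible characteristic polynomial. Split classes contribute zero. The classes with polynomial $f\in\mathcal F$ correspond to the classes of $\alpha$-stable lattices $M$, and the volume is $R(O_M)$. So the geometric side equals
$$\sum_{f\in\mathcal F}H(f)\,\frac{\psi\,(w+w_1)}{D}.$$

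By (9), $\psi w/D=W(1+O(1/T))$. By (8), $w_1\ll T^{1/4}$, and $w_1$ is supported where $u=-\frac12\log T+O(1)$. In that range $\psi\ll T$, $D\asymp T^{3/4}$ and $\sum H(f)\ll T^{3/2+\varepsilon}$. Hence the geometric side is $\sum H(f)W(u_f)+O(T^{2+\varepsilon})$.

**Discrete spectrum.** This consists of the constants and the cusp forms [MW]. By (7) and the estimates just made, the constants contribute $\int W(u)e^{3u}du+O(T^2)$.

A cuspidal representation is unitary and generic. By the classification in [Sp], it is a full principal series or some $\pi_{k,it}$ with $t$ real. In the first case the trace of $F$ is zero. In the second, (7)–(9) show that the trace vanishes unless $k\in\{2,4\}$. It is then a fixed linear combination of the values $\Phi(\nu_{2,it+j})$ with $|j|\le2$, hence $O(T^{3/2}\mathfrak m(|t|))$ by (10). By Lemma 5, cusp forms contribute $O(T^{3/2+\varepsilon}U^2)$.

**The remaining terms.** By Finis–Lapid–Müller [FLM, Corollary 1], these form a finite linear combination of integrals
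$$\int_{i\mathfrak a_L^*}\operatorname{tr}\big(\mathcal A(\lambda)\,\rho(P,\lambda,F)\big)\,d\lambda .$$
Here $P$ is a proper parabolic, $L$ is a Levi subgroup containing its Levi factor, and $\rho(P,\lambda)$ is induced from the discrete spectrum of that factor. The operator $\mathcal A(\lambda)$ is a product of unitary intertwining operators and $\dim\mathfrak a_L$ first derivatives of rank-one intertwining operators $\mathcal M(s)$. The arguments $s$ of these derivatives are linearly independent forms in $\lambda$.

Only vectors of level one and type $\tau_l$ with $l\le4$ matter. This excludes holomorphic cusp forms, whose weight is at least $12$. Each remaining inducing datum gives a space of bounded dimension inside a subrepresentation of some $I(\sigma,\nu)$. Up to permuting $\nu$, the cases are as follows.

| Inducing datum | $\nu$ | Normalizing factor $n(s)$ |
|---|---|---|
| trivial character of the torus | imaginary | $\Lambda(s)/\Lambda(1+s)$ |
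| constant function on $\mathrm{GL}_2$ | $(\frac12+it,-\frac12+it,-2it)$ | $\Lambda(s-\frac12)/\Lambda(s+\frac32)$ |
| Maass cusp form $\phi$ for $\mathrm{SL}_2(\mathbb Z)$ | $(ir+it,-ir+it,-2it)$ | $\Lambda(s,\phi)/\Lambda(1+s,\phi)$ |

Here $\Lambda$ denotes the completed zeta function or $L$-function. The parameters $r$ are real, and $O(V^2)$ Maass forms have $|r|\le V$.

On these spaces $\mathcal M(s)=n(s)\mathcal R(s)$, and both factors are unitary on $i\mathbb R$. The normalized archimedean operator $\mathcal R(s)$ is one of finitely many rational matrix functions. In the third case it is instead a product of two such functions, evaluated at $s\pm ir$. A rational function bounded on $i\mathbb R$ has bounded derivative there, so $\mathcal R'(it)\ll1$.

The functional equation and Hadamard factorization give
$$|n'(it)|\ll1+\sum_\rho\Re\frac1{c+it-\rho},$$
where $c=1$ or $3/2$ and $\rho$ runs over the zeros of $\Lambda$. The standard count of zeros in unit intervals yields
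$$\int_{t_0}^{t_0+1}\|\mathcal M'(it)\|\,dt\ll\log(2+|t_0|+|r|),$$
with $r=0$ in the first two cases.

By Lemma 6 and (10),
$$\|I(\sigma,\nu)(F)\|\ll T^{\frac32+\frac32\max_i\Re\nu_i+\varepsilon}\,\mathfrak m(|\nu|).$$
The parameters with $|\nu|\le V$ have total measure $O(V^2)$, $O(V)$ and $O(V^3)$ in the three cases. Their contributions are therefore $O(T^{3/2+\varepsilon}U)$, $O(T^{9/4+\varepsilon})$ and $O(T^{3/2+\varepsilon}U^2)$. ∎

## 4. Truncating the $L$-values on average

For a complex cubic field $K$ and $M\ge\frac12$, put
$$A_K(M)=\max_J\Big|\sum_{n\in J}\frac{\lambda_K(n)}n\Big|,$$
where $J$ runs over the subintervals of $(M,2M]$. The divisor bound gives $A_K(M)\ll M^\varepsilon$. Perron's formula and the convexity bound give $A_K(M)\ll|d_K|M^{-1/4}$. So when $|d_K|\ll T^3$, all dyadic $M>T^{24}$ together contribute $O(T^{-3})$ and may be ignored.

**Lemma 7.** *Let $\mathcal S$ be a set of at most $Z$ complex cubic fields with $|d_K|\le Q$. Fix an integer $k\ge1$. If $M^k\gg ZQ^2$, then*
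$$\sum_{K\in\mathcal S}A_K(M)\ll_{k,\varepsilon}Z^{1-1/(2k)}M^\varepsilon .$$

*Proof.* We first show that, for $\beta_n$ supported on squarefree $n\le x$,
$$\sum_{K\in\mathcal S}\Big|\sum_n\beta_n\lambda_K(n)\Big|^2\ll(xQ)^\varepsilon(x+ZQ^2)\sum_n|\beta_n|^2.\tag{11}$$

We have $L_K(s)=L(s,\rho_K)$, where the $\rho_K$ are distinct irreducible two-dimensional representations, real and monomial. Let $\lambda_{K,K'}(n)$ be the coefficients of $L(s,\rho_K\otimes\rho_{K'})$, which has conductor at most $Q^4$. For $K\ne K'$, the tensor product is a sum of monomial representations and has no invariants, so its $L$-function is entire. Mellin inversion and the convexity bound on $\Re s=\varepsilon$ give
$$\sum_n\lambda_{K,K'}(n)e^{-n/x}\ll(xQ)^\varepsilon Q^2\qquad(K\ne K').$$
For $K=K'$ this sum is $O(x^{1+\varepsilon})$.

Let $\mathbb E_{p,j}$ denote the average over the inertia coset of $\mathrm{Frob}_p^j$ in a common Galois group. The logarithm of the Euler factor at $p$ is
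$$\sum_{j\ge1}\mathbb E_{p,j}(\operatorname{tr}\rho_K\operatorname{tr}\rho_{K'})\,\frac{p^{-js}}j .$$
As matrices in $(K,K')$, its coefficients are Gram matrices. Also $\lambda_{K,K'}(p)-\lambda_K(p)\lambda_{K'}(p)$ is a covariance matrix. By the Schur product theorem, $(\lambda_{K,K'}(n))$ is positive semidefinite for all $n$, and it dominates $(\lambda_K(n)\lambda_{K'}(n))$ for squarefree $n$. Therefore
$$\sum_{\substack{n\le x\\ \text{squarefree}}}\Big|\sum_Kz_K\lambda_K(n)\Big|^2\ll\sum_{K,K'}z_K\bar z_{K'}\sum_n\lambda_{K,K'}(n)e^{-n/x},$$
and (11) follows by duality.

Next let $B_K(\xi)=\sum_{M<n\le2M}\lambda_K(n)e(n\xi)/n$, and expand $B_K(\xi)^k$. Write $n_1\cdots n_k=mv$ with $m$ squarefree, $v$ squarefull and $(m,v)=1$. Let $v_i$ be the part of $n_i$ composed of primes dividing $v$. Then
$$B_K(\xi)^k=\sum_{v_1,\dots,v_k}\frac{\lambda_K(v_1)\cdots\lambda_K(v_k)}v\sum_{m\asymp M^k/v}\frac{\beta_{\mathbf v}(m)\lambda_K(m)}m,$$
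where $\beta_{\mathbf v}(m)\ll M^\varepsilon$ is independent of $K$. By (11), the inner sum has $\ell^2(\mathcal S)$-norm $O(M^\varepsilon v^{1/2})$. The sum of $v^{-1/2}$ over squarefull $v\le(2M)^k$ is $O(M^\varepsilon)$. Hence $\sum_K|B_K(\xi)|^{2k}\ll M^\varepsilon$.

Finally, $A_K(M)\ll\int_0^1\min(M,\|\xi\|^{-1})|B_K(\xi)|\,d\xi$. The inequalities of Minkowski and Hölder complete the proof. ∎

Put $S_N(f)=\sum_{n\le N}\lambda_f(n)/n$. By (2), $S_N(f)\ll(N|\Delta|)^\varepsilon$ for every irreducible $f$.

**Lemma 8.** *Let $N=T^{45/47}$. For any set of $O(T^{48/47})$ polynomials $f\in\mathcal F$ with $\alpha_f\asymp T$,*
$$\sum_f|L_f(1)-S_N(f)|\ll NT^\varepsilon .$$

*Proof.* By (2),
$$L_f(1)-S_N(f)=\sum_{v\mid q^2}\frac{c_f(v)}v\sum_{n>N/v}\frac{\lambda_K(n)}n\ll T^\varepsilon\sum_{M\ \rm dyadic}\min(1,M/N)^{2/9}A_K(M).$$
Each field occurs $O(\log T)$ times. Put $\tau=T^{1/47}$. In Lemma 7 we have $Z\asymp\tau^{48}$, $Q\asymp T^3$ and $ZQ^2\asymp\tau^{330}$. Up to a factor $T^\varepsilon$, each $M\le T^{24}$ contributes the following.

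- If $M\ge\tau^{165/4}$, take $k=8$ to get $\tau^{45}$.
- If $\tau^{30}\le M<\tau^{165/4}$, take $k=11$ to get $\tau^{48-24/11-5/6}\le\tau^{45}$.
- If $M<\tau^{30}$, the trivial bound gives $\tau^{48-10/3}\le\tau^{45}$.

Since $N=\tau^{45}$, the lemma follows. ∎

## 5. Proof of Theorem 1

Put $U=T^{45/94}$, $N=U^2$ and $Y=T/U=T^{49/94}$. Fix a smooth nonincreasing $\chi$ with $\chi(y)=1$ for $y\le-1$ and $\chi(y)+\chi(-y)=1$. Apply Proposition 4 to
$$W(u)=\chi\Big(\frac{e^u-T}Y\Big)-\chi\Big(\frac{e^u-T/2}Y\Big).$$
We have $\int We^{3u}du=\frac7{24}T^3+O(TY^2)$. Both $TY^2$ and $T^{9/4}$ are smaller than $T^{3/2}N$, so
$$\sum_fH(f)W(u_f)=\tfrac7{24}T^3+O(T^{3/2+\varepsilon}N).\tag{12}$$

For $T'\in\{T,T/2\}$ let $\eta(y)=\mathbf 1_{y\le T'}-\chi((y-T')/Y)$. This function is supported in $|y-T'|\le Y$, has total variation $O(1)$, and has integral zero. To remove the smoothing we prove
$$\sum_{f\in\mathcal F}H(f)\eta(\alpha_f)\ll T^{3/2+\varepsilon}N.\tag{13}$$

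**Separating the variables.** By (1), we may sum over the pairs with $\Delta<0$ in the box $|a-T'|\le Y+1$, $|b|\le3\sqrt T$. This box has $O(T^{48/47})$ points. All its polynomials are irreducible, because $f(\pm1)\ne0$.

Since $|\alpha_f-a|\le1$, replacing $\eta(\alpha_f)$ by $\eta(a)$ costs $O(T^{2+\varepsilon})$. Insert (3) and apply Lemma 8. Up to an admissible error, the sum becomes
$$\frac1{2\pi}\sum_{a,b}\eta(a)\sqrt{(-\Delta)_+}\;S_N(f_{a,b}),$$
taken over the whole box.

In the box, $-\Delta=a^2(4a-b^2)+O(T^{3/2})$. Hence
$$\sqrt{(-\Delta)_+}=a\sqrt{(4a-b^2)_+}+O(T^{3/4}).\tag{14}$$
The main term of (14) is increasing in $a$, and its sum over $b$ is $2\pi a^2+O(T^{3/2})$. So using (14) and then replacing $a$ by $T'$ in it costs $O(T^{1+\varepsilon}Y^2)$ in total. With $\beta(b)=\sqrt{(1-b^2/(4T'))_+}$, it remains to show
$$\sum_{a,b}\eta(a)\beta(b)S_N(f_{a,b})\ll NT^\varepsilon .$$

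**Fourier expansion.** Put $\tilde\eta(\xi)=\sum_a\eta(a)e(a\xi)$, and define $\tilde\beta$ likewise. Bounded variation and $\int\eta=0$ give
$$\tilde\eta(\xi),\ \tilde\beta(\xi)\ll\|\xi\|^{-1},\qquad\tilde\eta(0)\ll1,\qquad\tilde\beta(0)\ll T^{1/2}.$$
The lattice in Lemma 3(c) has index $m^2n$. The characters trivial on it are $e((ja+kb)/mn)$ with $n\mid j+kr$. There are $m^2$ lattices $I$ for each $r$, so
$$\Big|\sum_{a,b}\eta(a)\beta(b)C_f(m,n)\Big|\le\frac1n\sum_{r\in(\mathbb Z/n)^\times}\ \sum_{\substack{j,k\bmod mn\\ n\mid j+kr}}\Big|\tilde\eta\Big(\frac j{mn}\Big)\tilde\beta\Big(\frac k{mn}\Big)\Big|.$$

The congruence forces $(j,n)=(k,n)$. Call this divisor $c$. At most $c$ values of $r$ then occur. For $m^2n\le N$, the terms with $j$ and $k$ both nonzero contribute
$$\ll\frac{T^\varepsilon}n\sum_{c\mid n}c\,(mn/c)^2\ll T^\varepsilon m^2n .$$
If $j=0$ or $k=0$, then $c=n$, and these terms contribute $O(T^{\varepsilon}mT^{1/2})$.

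By Lemma 3(a),
$$S_N(f)=\sum_{ld^3m^2n\le N}\frac{\mu(l)\,C_f(m,n)}{ld^3m^2n},$$
where $\mu$ is the Möbius function. Summing the bounds above gives $O(T^\varepsilon(N+T^{1/2}))$. This proves (13).

**Conclusion.** By (12) and (13), $\Psi(T)-\Psi(T/2)=\frac7{24}T^3+O(T^{231/94+\varepsilon})$. Dyadic summation gives
$$\Psi(T)=\tfrac13T^3+O(T^{231/94+\varepsilon}).$$
Let $\vartheta(T)=\sum_{R(O)\le\log T}h(O)R(O)$. Then $\Psi(T)=\sum_{j\ge1}\vartheta(T^{1/j})$, so $\vartheta(T)=\Psi(T)+O(T^{3/2+\varepsilon})$. Partial summation with $X=T^3$ proves the asymptotic formula.

For the lower bound, (1) shows that each unit $\alpha>1$ lies within $2\alpha^{-1/2}$ of an integer. So, for large integers $j$, the function $\pi(T^3)$ is constant on
$$j+3j^{-1/2}\le T\le j+1-3j^{-1/2}.$$
On this interval $\operatorname{li}(T^3)$ increases by $(3+o(1))X^{2/3}/\log X$, where $X=j^3$. At one of the endpoints the error is at least half this amount. ∎

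## 6. Proof of Theorem 2

We allow $h^*$ to be $h$ as well. Define $\ell_p^*$ like $\ell_p$, but count each lattice $M$ with a weight:

- for $h^{\max}$, the indicator that $O_M$ is maximal;
- for $h^{\rm Pic}$, the indicator that $M$ is free over $O_M$;
- for $h^{\rm all}$, the number of $\mathbb Z_p$-orders between $\mathbb Z_p[\alpha]$ and $O_M$.

These counts equal $1$ if $p\nmid q$. If $p\mid q$, then
$$1=\ell_p^{\max}<\ell_p^{\rm Pic}\le\ell_p<\ell_p^{\rm all}.\tag{15}$$
The quantities $\ell_p^*$ and $|q|_p$, and the Euler factor $L_{K,p}$, depend only on the ring $\mathbb Z_p[t]/(f)$. So they make sense for $(a,b)\in\mathbb Z_p^2$ with $\Delta\ne0$. We prove the asymptotic formula with the absolutely convergent product
$$c^*=\prod_p\iint_{\mathbb Z_p^2}L_{K,p}(1)\,|q|_p\,\ell_p^*\;da\,db.\tag{16}$$
For $h$ itself, Theorem 1 then forces the product to be $1$. The inequalities between the constants follow from (15), because $p\mid q$ whenever $a\equiv b\equiv3\pmod{p^2}$.

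**Step 1: reduction to a mean value.** The orders of a cubic field satisfy [DW]
$$\sum_O[O_K:O]^{-s}=\frac{\zeta_K(s)}{\zeta_K(2s)}\,\zeta(2s)\zeta(3s-1).$$
Put $y_p=|q|_p\ell_p^*-1$ and $j=v_p(q)$. This formula and (2) give
$$y_p\ll(j+1)^{O(1)}p^{\lfloor j/3\rfloor}.\tag{17}$$
Let $y_d=\prod_{p\mid d}y_p$ for squarefree $d$, and $y_d=0$ otherwise. Then $y_d=0$ unless $d\mid q$. Also $y_d\ll q^\varepsilon k(q)$, where $k(q)^3$ is the largest cube dividing $q$.

Group the orders by their fundamental unit $\alpha\in(T/2,T]$. If $\alpha$ is also fundamental in $K$, the argument for (3) gives
$$\sum_{O\ni\alpha}h^*(O)R(O)=H^*(f),\qquad H^*(f):=\frac{|\Delta|^{1/2}}{2\pi}L_K(1)\sum_dy_d .$$
Only $O(T^{3/4})$ values of $\alpha$ are not fundamental in $K$. For each of them, both $H^*(f)$ and the actual contribution are $O(T^{3/2+\varepsilon}q^{1/3})=O(T^{2+\varepsilon})$.

Let $\mathcal F_T=\{f\in\mathcal F:T/2<\alpha\le T\}$. By dyadic and partial summation, it suffices to prove, for some $\delta>0$,
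$$\sum_{f\in\mathcal F_T}H^*(f)=\tfrac7{24}c^*T^3+O(T^{3-\delta}).\tag{18}$$

**Step 2: large indices.** For $B\ge1$ we claim
$$\sum_{f\in\mathcal F_T,\ q>B}k(q)\ll T^\varepsilon\big(T^{3/2}B^{-1/3}+T^{23/16}\big).\tag{19}$$
There are $O(x)$ cubic fields with $|d_K|\le x$ [DaH]. So $O(T^{3+\varepsilon}/q_0^2)$ polynomials have $q\asymp q_0$. Since $k(q)\le q^{1/3}$, this handles $q>T^{15/16}$.

Suppose $q\le T^{15/16}$. The value $b=3$ contributes $O(T^{21/16})$. For fixed $b\ne3$, $\Delta$ is a cubic in $a$ with leading coefficient $-4$ and discriminant $16(b^3-27)^3$. Write $q=q_1q_2$, where $q_1$ is the part of $q$ composed of primes dividing $2(b^3-27)$. There are $O(T^\varepsilon)$ possible $q_1$.

By $(*)$ and Hensel's lemma, the number of $a\ll T$ with $q^2\mid\Delta$ is
$$\ll T^\varepsilon\big(Tq_1^{-2/3}q_2^{-2}+1\big).$$
Multiply by $k(q)$ and sum over $q$ and the $O(T^{1/2})$ values of $b$. Use $k(q)\le q^{2/3}B^{-1/3}$ in the first term and $\sum_{q\le x}k(q)\ll x$ in the second. This proves (19).

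**Step 3: truncation.** Now put $N=T^{1/100}$ and $B=T^{1/1000}$. Lemma 7, with $Z\asymp T^{3/2}$ and $k=750$, gives
$$\sum_{f\in\mathcal F_T}\Big|L_K(1)-\sum_{n\le N}\frac{\lambda_K(n)}n\Big|\ll T^{3/2+\varepsilon}B^{-1}.$$
Use this for $q\le B$, and use (19) for $q>B$. With a power-saving error in (18), we may replace $L_K(1)\sum_dy_d$ by $\sum_{n,d\le N}\lambda_K(n)y_d/n$.

**Step 4: equidistribution.** The ring $\mathbb Z_p[\alpha]=\mathbb Z_p[t]/(f)$ is unchanged when $f$ is altered modulo $p\Delta^2$. Indeed, $f'(\alpha)$ divides $\Delta$ in this ring. So Hensel's lemma gives a root of the new polynomial congruent to $\alpha$ modulo $p$, and this root generates the ring.

Fix $n,d\le N$, and let $E(f)$ be the part of $|\Delta|$ composed of primes dividing $nd$. For each $E$, the function $\lambda_K(n)y_d\mathbf 1_{E(f)=E}$ is therefore periodic in $(a,b)$ modulo $ndE^2$. By (17), it is $O(T^\varepsilon E^{1/6+\varepsilon})$.

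By $(*)$, the condition $E\mid\Delta$ has Haar measure $O(E^{-1/3+\varepsilon})$. It also holds for $O(T^{3/2}E^{-1/3+\varepsilon})$ members of $\mathcal F_T$, since there necessarily $E\ll T^3$. Thus the values $E>T^{1/10}$ contribute $O(T^{-1/60+\varepsilon})$ to either mean value. This still saves a power of $T$ after summing over $n,d\le N$ with weight $1/n$.

For $E\le T^{1/10}$ the period is at most $T^{11/50}$, while $a$ and $b$ range over intervals of length $\gg T^{1/2}$. Cut the range into squares whose side is the period. By (14), the weight $\sqrt{(-\Delta)_+}/2\pi$ varies by $O(T^{3/2-1/8})$ on each square. Its total mass is $\frac7{24}T^3+O(T^{5/2})$. Hence
$$\sum_{f\in\mathcal F_T}H^*(f)=\tfrac7{24}T^3\sum_{n,d\le N}\frac{\mathbb E(\lambda_K(n)y_d)}n+O(T^{3-\delta}),$$
where $\mathbb E$ is the Haar mean on $\prod_p\mathbb Z_p^2$.

**Step 5: the Euler product.** The mean number of roots of $f$ modulo $p$ is $1-1/p$. This number of roots equals $1+\lambda_K(p)$ unless $p\mid\Delta$, an event of measure $O(1/p)$. So $\mathbb E\lambda_K(p)\ll1/p$.

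Separating the case $p\mid2(b^3-27)$ as in Step 2, we find that $p^{2j}\mid\Delta$ has measure $O(p^{-1-\lceil2j/3\rceil})$ for $j\ge1$. By (17), $\mathbb E|y_p|\ll p^{-2}$. Since $|\lambda_K(p^i)|\le i+1$, multiplicativity gives
$$\sum_{n,d}\frac{(nd)^{1/4}}n\,\big|\mathbb E(\lambda_K(n)y_d)\big|=\prod_p\big(1+O(p^{-3/2})\big)<\infty .$$
So the truncated sum in Step 4 equals $c^*+O(N^{-1/4})$. The product (16) converges absolutely, and it is positive because each factor is positive. This proves (18) and Theorem 2. ∎
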